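\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\fm}{\operatorname{FM}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}
\title{Recurrence and Transience of Frogs\\ among Random Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model on $\Z^d$, $d\geq 2$, in which all frogs move among the same stationary random conductances. Kosygina and Zerner asked whether this model is always recurrent when the conductances have finite mean. We show that it is. More precisely, recurrence holds for every stationary configuration of frogs if and only if the variable speed random walk does not explode, and a finite moment of order $(d-1)/(d+1)$ guarantees this. No smaller order guarantees recurrence, even with one frog per site. Recurrence comes from a comparison with a percolation model built from random interlacements, and the moment threshold from energy estimates for stationary flows.
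\end{abstract}

\section{Introduction and main results}

In the frog model every vertex of a graph initially holds some sleeping particles, called frogs. The frogs at one vertex are woken up and perform independent random walks. A sleeping frog wakes up as soon as its vertex is visited, and from then on it walks and wakes others as well. The basic question is whether infinitely many frogs come to the starting vertex, in which case one speaks of recurrence. Telcs and Wormald \cite{TW99} proved recurrence for simple random walks on $\Z^d$ with one frog per site, in every dimension. Random numbers of frogs were treated in \cite{AMPR01} and \cite{P01}. The answer depends on how the frogs move. It depends on the degree for regular trees \cite{HJJ17}, and on the transition probabilities for walks with drift on $\Z^d$ \cite{DGHPW18}.

Kosygina and Zerner \cite{KZ17} established a general zero-one law for recurrence. One of their applications concerns frogs among stationary ergodic conductances on $\Z^d$ which have finite mean and at most one infinite cluster, with i.i.d.\ numbers of frogs independent of the conductances \cite[Theorem~2]{KZ17}. The zero-one law does not tell which alternative occurs, and they asked whether this model is always recurrent \cite[Problem~4]{KZ17}. The difficulty is that the conductances may be arbitrarily small or zero, and need not have any mixing property. The hitting estimates behind the results for simple random walk are then not available.

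Here we answer this question and determine how far the moment assumption can be relaxed. Let $d\geq2$, and give each nearest neighbour edge $\{x,y\}$ of $\Z^d$ a random conductance $c(x,y)=c(y,x)\in[0,\infty)$. Put $q(x)=\sum_y c(x,y)$. Given $c$, let $P_x$ be the law of the Markov chain $(X_n)_{n\in\N_0}$ that starts at $x$ and has transition probabilities
\begin{equation*}
 P_x(X_1=y)=\frac{c(x,y)}{q(x)}.
\end{equation*}
If $q(x)=0$, the chain stays at $x$. The \emph{cluster} $\cl(x)$ is the set of sites joined to $x$ by paths of edges with positive conductance. There are $\eta(x)\in\N_0$ frogs at $x$. Given $(c,\eta)$ their trajectories are independent, with law $P_x$ for the frogs at $x$. We call this model $\fm(c,\eta)$. Our standing assumption is that the pair $(c,\eta)$ is stationary under the shifts of $\Z^d$. We do not require ergodicity, uniqueness of the infinite cluster, or independence of $\eta$ and $c$.

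Let $W_v$ be the set of sites that are ever visited if the frogs at $v$ are woken up at time $0$, with $v$ included. Following \cite{KZ17}, the site $v$ is \emph{recurrent} if infinitely many sites of $W_v$ carry a frog that visits $v$. The model is \emph{recurrent} if almost surely every $v$ with $\eta(v)\geq1$ and $|\cl(v)|=\infty$ is recurrent. It is \emph{transient} if almost surely no site is recurrent.

We call $c$ \emph{conservative} if almost surely
\begin{equation}\label{eq_conservative}
 P_x\Bigl(\sum_{n=0}^\infty \frac1{q(X_n)}=\infty\Bigr)=1\qquad\text{for all }x\in\Z^d,
\end{equation}
where $1/0=\infty$. Equivalently, the variable speed random walk, which jumps from $x$ to $y$ at rate $c(x,y)$, does not explode. Although the frogs move in discrete time, this property decides their fate.

\begin{thm}\label{thm_criterion}
Let $d\geq2$ and let $c$ be stationary.
\begin{enumerate}
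\item If $c$ is conservative, then $\fm(c,\eta)$ is recurrent for every $\eta$ such that $(c,\eta)$ is stationary. Moreover, almost surely $W_v=\cl(v)$ for all $v$ with $\eta(v)\geq1$.
\item If $c$ is not conservative, there is a $\{0,1\}$-valued $\eta$ such that $(c,\eta)$ is stationary, $\P(\eta(0)=1,\,|\cl(0)|=\infty)>0$, and $\fm(c,\eta)$ is transient.
\end{enumerate}
\end{thm}

Conductances with finite mean are known to be conservative \cite{DFGW89}, so part~(i) already solves the problem of Kosygina and Zerner. Much less than a finite mean is needed. Set
\begin{equation*}
 \gamma=\frac{d+1}{d-1}\qquad\text{and}\qquad m(t)=\E\bigl[\min\{1,q(0)/t\}\bigr],\quad t\geq1.
\end{equation*}

\begin{thm}\label{thm_recurrence}
Let $d\geq2$ and let $(c,\eta)$ be stationary. Under each of the following conditions, $c$ is conservative and $\fm(c,\eta)$ is recurrent.
\begin{enumerate}
\item $\E\bigl[q(0)^{(d-1)/(d+1)}\bigr]<\infty$.
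\item $\int_1^\infty m(t)^{-\gamma}\,t^{-2}\,dt=\infty$.
\item The conductances are i.i.d., with an arbitrary law on $[0,\infty)$.
\end{enumerate}
\end{thm}

This covers, for example, frogs on the infinite cluster of supercritical percolation. For heavier tails transience can occur, and the frogs need not be placed according to the conductances for this.

\begin{thm}\label{thm_transience}
Let $d\geq2$ and let $\mu$ be a probability measure on $[1,\infty)$ whose tail $G(t)=\mu((t,\infty))$ satisfies
\begin{equation}\label{eq_tail_test}
 \int_1^\infty G(t)^{-\gamma}\,t^{-2}\,dt<\infty.
\end{equation}
Then there are stationary ergodic conductances $c$, each with law $\mu$, such that $\fm(c,\eta)$ is transient for every stationary $\eta$ that is independent of $c$ and has $\E[\eta(0)]<\infty$.
\end{thm}

For regularly varying tails the two integral tests match.

\begin{cor}\label{cor_sharp}
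Let $d\geq2$ and let $\mu$ be a probability measure on $[1,\infty)$ with regularly varying tail $G$. The model with one frog per site is recurrent for all stationary conductances with marginal law $\mu$ if and only if the integral in \eqref{eq_tail_test} is infinite.
\end{cor}

If $G(t)\sim t^{-(d-1)/(d+1)}(\log t)^\beta$, recurrence is thus guaranteed exactly when $\beta\leq\frac{d-1}{d+1}$. Larger values of $\beta$ give transient examples in which all moments of order less than $\frac{d-1}{d+1}$ are finite. Hence the exponent in Theorem~\ref{thm_recurrence}\,(i) is optimal.

The same exponent is the threshold for explosion of the variable speed random walk, which we have not found in the literature. Non-explosion for i.i.d.\ conductances is known, and we include the short proof only for completeness. See Barlow and Deuschel \cite{BD10}, who also give an explosive ergodic example based on a spanning tree. Deuschel and Elad Altman \cite{DE25} have a sufficient condition for non-explosion in a planar model whose conductances are constant along lines.

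Several ideas in the proof of Theorem~\ref{thm_criterion}\,(i) have been used before. D\"obler, Gantert, H\"ofelsauer, Popov and Weidner \cite{DGHPW18} prove recurrence by bounding the set of woken frogs from below by a cluster of independent site percolation. Our percolation model consists instead of random interlacements and some independent long edges. Interlacements were shown to be connected on $\Z^d$ by Sznitman \cite{S10}, and on amenable transitive graphs by Teixeira and Tykesson \cite{TT13}, with the method of Burton and Keane \cite{BK89}. The relevance of \cite{TT13} to frogs is pointed out in the introduction of \cite{HMQS20}. In our setting the network is not transitive and the intensity of the interlacements is unbounded. We therefore observe the trajectories only on a stationary set of good sites, and use conservativity to show that they keep returning to this set.

Section~\ref{sec_prelim} gathers the tools, and Section~\ref{sec_proofs} contains the proofs of the theorems. Two questions are stated in Section~\ref{sec_open}.

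\section{Preliminaries}\label{sec_prelim}

\subsection*{Notation}

We write $\Lambda_L=\{-L,\dots,L\}^d$. For $x\in\Z^d$ and $D\subseteq\Z^d$ let
\begin{align*}
 h(x,D)&=P_x(X_n\in D\text{ for some }n\geq0),\\
 \cp(x)&=q(x)\,P_x(X_n\neq x\text{ for all }n\geq1),
\end{align*}
and abbreviate $h(x,y)=h(x,\{y\})$. A cluster is called recurrent or transient according to the behaviour of a single walk on it. So $\cp(x)>0$ exactly when $\cl(x)$ is transient.

If $F(x,y)\geq0$ are random variables whose expectations depend only on $y-x$, then
\begin{equation}\label{eq_mtp}
 \E\sum_y F(0,y)=\E\sum_y F(y,0).
\end{equation}
This is the mass transport principle on $\Z^d$.

A \emph{flow} is a function $j$ on pairs of neighbours with $j(x,y)=-j(y,x)$ that vanishes on edges of zero conductance. Its divergence and its energy at $x$ are
\begin{equation*}
 \dv j(x)=\sum_y j(x,y),\qquad \en_j(x)=\sum_y \frac{j(x,y)^2}{c(x,y)},
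\end{equation*}
where $0/0=0$. A function $f$ on $\Z^d$ induces the flow $c\nabla f$ given by $(c\nabla f)(x,y)=c(x,y)(f(x)-f(y))$. If $f$ has finite support, then
\begin{equation}\label{eq_parts}
 \sum_x f(x)\dv j(x)=\frac12\sum_{x,y}\bigl(f(x)-f(y)\bigr)j(x,y).
\end{equation}
For $j=c\nabla f$ the right hand side equals $\frac12\sum_x\en_{c\nabla f}(x)$.

\subsection*{Some facts about random walks}

On a transient cluster the Green function $g(x,y)=q(y)^{-1}\sum_{n\geq0}P_x(X_n=y)$ is finite, and it is symmetric by reversibility. Hence
\begin{equation}\label{eq_green}
 h(x,v)=\frac{g(x,v)}{g(v,v)}=\frac{g(v,x)}{g(v,v)}.
\end{equation}
We set $g(x,y)=0$ for sites in different clusters.

\begin{lemma}\label{lemma_sum}
Let $\cl(v)$ be transient and let $q$ be bounded on $K\subseteq\Z^d$. If the walk from $v$ visits $K$ infinitely often with positive probability, then $\sum_{x\in K}h(x,z)=\infty$ for all $z\in\cl(v)$.
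\end{lemma}

\begin{proof}
The expected number of visits to $K$ is $\sum_{x\in K}g(v,x)q(x)$, so $\sum_{x\in K}g(v,x)=\infty$. Now use \eqref{eq_green} and $h(x,z)\geq h(x,v)h(v,z)$.
\end{proof}

Let $(Y_t)_{t<\zeta}$ be the variable speed random walk. It follows the path $(X_n)$, waits at $x$ for an exponential time of rate $q(x)$, and has explosion time $\zeta$. Up to null sets $\{\zeta=\infty\}$ is the event in \eqref{eq_conservative}, see \cite[Theorem~2.3.2]{N97}. The transition function $p_t(x,y)=P_x(Y_t=y,\,t<\zeta)$ is symmetric. Indeed, it is the increasing limit of the transition functions of the walk killed outside $\Lambda_L$, and these are exponentials of symmetric matrices. On transient clusters $g(x,y)=\int_0^\infty p_t(x,y)\,dt$.

Part~(ii) of the next lemma is a form of Poincar\'e recurrence for the environment seen from the walk. It is the only way in which conservativity enters the recurrence proof.

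\begin{lemma}\label{lemma_return}
Let $A\subseteq\Z^d$ be a random set such that $(c,A)$ is stationary.
\begin{enumerate}
\item Almost surely, every infinite cluster that meets $A$ contains infinitely many sites of $A$.
\item If $c$ is conservative, then almost surely $P_y(X_n\in A\text{ infinitely often})=1$ for all $y$ with $\cl(y)\cap A\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let every $x$ for which $\cl(x)\cap A$ is finite and non-empty distribute unit mass evenly over this set. By \eqref{eq_mtp} the mass received by a site has finite mean, so all such clusters are finite.

(ii) Put $r(x)=\1_A(x)P_x(Y_n\notin A\text{ for all integers }n\geq1)$. The sum $\sum_y p_n(0,y)r(y)$ is the probability that $n$ is the last integer time at which $Y$ is in $A$. Therefore
\begin{equation*}
 \sum_{n\geq0}\E\sum_y p_n(0,y)r(y)\leq1.
\end{equation*}
By symmetry and conservativity $\sum_y p_n(y,0)=1$. So by \eqref{eq_mtp} each term of the sum over $n$ equals $\E[r(0)]$, and $r$ vanishes almost surely. By the Markov property, $Y$ started at $x\in A$ is then in $A$ at infinitely many integer times. Its holding times are finite unless $q(x)=0$, which is a trivial case. Hence $X$ visits $A$ infinitely often $P_x$-almost surely. This carries over to $P_y$ for $y\in\cl(x)$ because $h(x,y)>0$.
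\end{proof}

\subsection*{Some facts about random interlacements}

Fix $c$. By a \emph{trajectory} of the interlacement we mean a doubly infinite path along edges of positive conductance that visits each site finitely often, considered up to time shift. We apply the following result to each transient cluster and add the resulting measures.

\begin{thm}[{\cite[Theorem~2.1]{T09}}]\label{thm_interlacement}
There is a unique $\sigma$-finite measure $\nu$ on the trajectories in transient clusters with the following property. Let $K$ be a finite subset of a transient cluster, let $x\in K$, and let $\mathrm{Esc}_K=\{X_n\notin K\text{ for all }n\geq1\}$. The trajectories that first enter $K$ at $x$ have mass $q(x)P_x(\mathrm{Esc}_K)$. After normalisation, their forward and backward parts from the time of this entrance are independent, with laws $P_x$ and $P_x(\,\cdot\mid \mathrm{Esc}_K)$.
\end{thm}

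This description shows that $\nu$ depends measurably on $c$ and commutes with shifts. Take $K=\{x\}$. The trajectories through $x$ have mass $\cp(x)$, and on average each of them visits $x$ exactly $1/P_x(\mathrm{Esc}_{\{x\}})$ times. Thus
\begin{equation}\label{eq_visits}
 \int \#\{\text{visits of $w$ to $x$}\}\,\nu(dw)=q(x).
\end{equation}
By looking at the two parts separately, we also get for every $D\subseteq\Z^d$
\begin{equation}\label{eq_two_sets}
 \nu(w\text{ visits $x$ and $D$})\leq \cp(x)\Bigl(h(x,D)+\frac{h(x,D)}{P_x(\mathrm{Esc}_{\{x\}})}\Bigr)\leq 2q(x)h(x,D).
\end{equation}

\begin{lemma}\label{lemma_range}
Let $M\geq1$, and suppose that $q\leq M$ and $\cp\geq1/M$ on $A\subseteq\Z^d$. Suppose also that the walk $X$ from $v\in A$ almost surely visits $A$ infinitely often. Then almost surely the trajectories that visit $A\cap\{X_n\colon n\geq0\}$ have infinite $\nu$-measure.
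\end{lemma}

\begin{proof}
For finite $D$ the process $h(X_n,D)$ is a non-negative supermartingale. Its mean is the probability of visiting $D$ at or after time $n$, which tends to $0$ by transience. So almost surely $h(X_n,D)\to0$ for all finite $D$. We can therefore pick sites $x_1,x_2,\dotsc\in A$ on the path of $X$ such that $h(x_k,\{x_1,\dots,x_{k-1}\})\leq 1/(4M^2)$ for all $k$. By \eqref{eq_two_sets}, the trajectories that visit $x_k$ but none of $x_1,\dots,x_{k-1}$ have mass at least $\frac1M-\frac{2M}{4M^2}=\frac1{2M}$. These sets of trajectories are disjoint.
\end{proof}

\subsection*{Some facts about percolation}

A vertex $x$ of a graph is a \emph{trifurcation} if deleting it splits its component into pieces of which at least three are infinite. We need the counting argument of \cite{BK89} for graphs with edges of arbitrary length.

\begin{lemma}\label{lemma_trifurcation}
Let $H$ be a stationary random graph with vertices in $\Z^d$ in which the degree of $0$ has finite mean. Then almost surely $H$ has no trifurcation.
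\end{lemma}

\begin{proof}
Form a finite graph from the edges of $H$ inside $\Lambda_L$ and the edges leaving $\Lambda_L$. Give each leaving edge its own new outer endpoint, and call these endpoints exits. Let $x\in\Lambda_L$ be a trifurcation. Follow a path from $x$ into each of three infinite pieces until it first leaves $\Lambda_L$. This yields three exits that are connected to $x$ and separated from each other by $x$.

Take a spanning tree of each component of the finite graph, and keep only the edges that lie on a path between two exits. In the remaining forest all leaves are exits, and each trifurcation in $\Lambda_L$ has degree at least three. A finite forest has at least as many leaves as vertices of degree at least three. Taking expectations,
\begin{equation*}
 |\Lambda_L|\,\P(0\text{ is a trifurcation})\leq\sum_y\P(\{0,y\}\in H)\,\bigl|\{x\in\Lambda_L\colon x+y\notin\Lambda_L\}\bigr|.
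\end{equation*}
The right hand side is $o(|\Lambda_L|)$ by dominated convergence.
\end{proof}

\subsection*{A comparison lemma for frogs}

Waking is a directed relation, whereas connection in percolation is symmetric. The next lemma passes from one to the other. It is a variant of the comparison theorems of McDiarmid \cite{M81} and Kuulasmaa \cite{K82}. For related comparisons between frog models see \cite{JJ18}.

Let $V\subseteq\Z^d$ and $z\in\Z^d$. Let $(R_x)_{x\in V}$ be independent random subsets of $\Z^d$. Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\rho$, each point $w$ of which determines a set $[w]\subseteq\Z^d$. For $B\subseteq\Z^d$ consider sequences $x_0,\dots,x_n$ with $n\geq0$ and
\begin{equation*}
 x_0\in B,\qquad x_0,\dots,x_{n-1}\in V,\qquad x_n=z.
\end{equation*}
We call such a sequence an \emph{$R$-chain} if $x_{i+1}\in R_{x_i}$ for all $i<n$. We call it a \emph{$\Pi$-chain} if for each $i<n$ there is $w\in\Pi$ with $x_i,x_{i+1}\in[w]$. Let $a(V,B)$ and $b(V,B)$ be the probabilities that an $R$-chain, respectively a $\Pi$-chain, exists.

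\begin{lemma}\label{lemma_comparison}
Assume that for all $x\in V$ and all finite $D\subseteq\Z^d\setminus\{x\}$
\begin{equation}\label{eq_comparison}
 \rho\bigl(x\in[w],\ [w]\cap D\neq\emptyset\bigr)\leq\P(R_x\cap D\neq\emptyset).
\end{equation}
Then $b(V,B)\leq a(V,B)$ for all $B\subseteq\Z^d$.
\end{lemma}

\begin{proof}
Take $\Pi$ independent of $(R_x)$. Chains are finite, so by monotone convergence we may assume that $V$ is finite. We use induction on $|V|$. If $z\in B$, both sides are $1$. If $z\notin B$ and $B\cap V=\emptyset$, both are $0$. This covers $V=\emptyset$. In the remaining case choose $x\in B\cap V$, note that $x\neq z$, and put
\begin{equation*}
 V'=V\setminus\{x\},\qquad B'=B\setminus\{x\},\qquad N=\bigcup_{w\in\Pi\colon x\in[w]}[w]\setminus\{x\}.
\end{equation*}
Given a $\Pi$-chain, let $i$ be the last index with $x_i\in B\cup N$. No step from $x_i$ onwards uses a set containing $x$, since such a step ends in $N\cup\{x\}$. In particular $x$ is not among $x_i,\dots,x_n$. So these sites form a $\Pi$-chain for $(V',B'\cup N)$ that uses only points $w$ with $x\notin[w]$. Those points are independent of $N$. With the induction hypothesis we obtain
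\begin{equation*}
 b(V,B)\leq\E\bigl[b(V',B'\cup N)\bigr]\leq\E\bigl[a(V',B'\cup N)\bigr]=\P\bigl((B'\cup N)\cap Z\neq\emptyset\bigr).
\end{equation*}
Here $Z\subseteq V'\cup\{z\}$ is the set of all $y$ for which there is an $R$-chain for $(V',\{y\})$. It is finite, does not contain $x$, and is independent of $N$ and $R_x$. For each possible value $D$ of $Z$, Markov's inequality and \eqref{eq_comparison} give $\P(N\cap D\neq\emptyset)\leq\P(R_x\cap D\neq\emptyset)$. Conditioning on $Z$, we conclude that
\begin{equation*}
 b(V,B)\leq\P\bigl((B'\cup R_x)\cap Z\neq\emptyset\bigr)\leq a(V,B).\qedhere
\end{equation*}
\end{proof}

\section{Proofs}\label{sec_proofs}

We treat recurrence first. Both transience proofs then show that only finitely many frogs would reach a given site even if all frogs were awake.

\subsection*{Recurrence for conservative conductances}

The aim of this subsection is Theorem~\ref{thm_criterion}\,(i), so $c$ is conservative throughout. The plan is to build an undirected random graph on a set of good sites, sparse enough to be dominated by the frogs in the sense of Lemma~\ref{lemma_comparison}. The graph has only finitely many infinite components in each cluster, and this forces the first frog to visit one of them infinitely often. By reversibility, such a component is so large that walks started in it will hit any prescribed site of the cluster.

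Fix $M\in\N$ and define the good sites by
\begin{equation*}
 A=A_M=\{x\in\Z^d\colon \eta(x)\geq1,\ q(x)\leq M,\ \cp(x)\geq1/M\}.
\end{equation*}
Fix also a strictly positive function $s$ on $\Z^d\setminus\{0\}$ with $s(-x)=s(x)$ and $\sum_x s(x)=1$. Given $(c,\eta)$, take two Poisson processes that are independent of each other and of the frogs:
\begin{itemize}
\item $\Pi_1$ consists of trajectories and has intensity $\nu/(4M)$.
\item $\Pi_2$ consists of two-point sets $\{x,y\}\subseteq A$, where $\{x,y\}$ has intensity
\begin{equation*}
 \tfrac14\,s(y-x)\min\{h(x,y),h(y,x)\}.
\end{equation*}
\end{itemize}
Let $H$ be the graph on $A$ in which distinct sites $x,y$ are adjacent if $\{x,y\}\in\Pi_2$, or if they are consecutive in the sequence of visits to $A$ of a trajectory in $\Pi_1$. Each component of $H$ lies within one cluster. The graph $H$ is stationary. By \eqref{eq_visits}, the expected degree of a vertex given $(c,\eta)$ is at most $\frac{2M}{4M}+\frac14$. In particular $H$ is locally finite.

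\begin{lemma}\label{lemma_three}
Almost surely, each cluster contains at most three infinite components of $H$.
\end{lemma}

\begin{proof}
Otherwise there are deterministic sites $x_0,\dots,x_3$ that with positive probability lie in one cluster but in four different infinite components of $H$. Let $H^+$ be $H$ with the edges $\{x_0,x_i\}$, $i=1,2,3$, added. On the event just described $x_0$ is a trifurcation of $H^+$.

Fix $(c,\eta)$ such that the four sites belong to $A$ and to the same cluster. Then $\Pi_2$ contains the three pairs with positive probability, and conditionally on this $H$ has the law of $H^+$. Hence $x_0$ is a trifurcation of $H$ with positive probability. This contradicts Lemma~\ref{lemma_trifurcation}.
\end{proof}

\begin{lemma}\label{lemma_all_woken}
Almost surely, $W_v=\cl(v)$ for all $v\in A$.
\end{lemma}

\begin{proof}
Fix distinct sites $v,z$. We condition on a realisation of $(c,\eta)$ with $v\in A$ and $z\in\cl(v)$, for which the conclusion of Lemma~\ref{lemma_return}\,(ii) holds and that of Lemma~\ref{lemma_three} holds almost surely. We have to show that $z\in W_v$ almost surely. Let $X$ be the path of the first frog at $v$, let $B$ be its range, and set
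\begin{equation*}
 V=(A\cap\cl(v))\setminus\{v,z\}.
\end{equation*}

We first find a large component. Suppose that a trajectory of $\Pi_1$ visits $x\in A$. Its forward part has law $P_x$, so by Lemma~\ref{lemma_return}\,(ii) and transience it visits infinitely many different sites of $A$. Thus $x$ lies in an infinite component of $H$. By Lemma~\ref{lemma_range} infinitely many trajectories of $\Pi_1$ visit $A\cap B$, while each site is visited by only finitely many. So $B$ contains infinitely many sites from infinite components of $H$. By Lemma~\ref{lemma_three} infinitely many of them lie in a single component. Deleting $v$ and $z$ cuts this component into finitely many pieces, since $H$ is locally finite. Hence almost surely $X$ makes infinitely many visits to some component $K$ of the subgraph of $H$ induced on $V$.

This subgraph has countably many components and is independent of $X$. By Lemma~\ref{lemma_sum}, almost surely $X$ makes only finitely many visits to each component over which $h(\cdot,z)$ is summable. It follows that
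\begin{equation}\label{eq_large_component}
 K\cap B\neq\emptyset\qquad\text{and}\qquad\sum_{x\in K}h(x,z)=\infty.
\end{equation}

Next let $\Pi_3$ be a Poisson process, independent of everything else, of pairs $\{x,z\}$ with $x\in V$, where $\{x,z\}$ has intensity $h(x,z)/4$. Let $\Pi$ be the union of $\Pi_1,\Pi_2,\Pi_3$, and let $[w]$ be the range of a trajectory or the pair itself. By \eqref{eq_large_component}, $\Pi_3$ almost surely contains a pair $\{x,z\}$ with $x\in K$. A path in $K$ from $B$ to $x$, followed by this pair, is a $\Pi$-chain. Since $\Pi$ is independent of $X$, we have $b(V,B)=1$ for almost every $B$.

Finally, for $x\in V$ let $R_x$ be the range of the first frog at $x$. These sets are independent of each other, and of $X$ because $v\notin V$. Let $x\in V$ and let $D\not\ni x$ be finite. By \eqref{eq_two_sets} the left hand side of \eqref{eq_comparison} is at most
\begin{equation*}
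 \frac{2q(x)}{4M}\,h(x,D)+\frac14\sum_{y\in D}s(y-x)h(x,y)+\frac14\,h(x,z)\1_{\{z\in D\}}\leq h(x,D),
\end{equation*}
and $h(x,D)$ is its right hand side. Lemma~\ref{lemma_comparison} yields $a(V,B)=1$ for almost every $B$. All sites of an $R$-chain belong to $W_v$, so $z\in W_v$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}\,(i)]
Let $\eta(v)\geq1$. If $\cl(v)$ is recurrent, the first frog at $v$ visits the whole cluster, and every frog in the cluster visits $v$. When $\cl(v)$ is infinite it contains infinitely many occupied sites, by Lemma~\ref{lemma_return}\,(i) for the set $\{x\colon\eta(x)\geq1\}$. So $v$ is recurrent.

If $\cl(v)$ is transient, then $v\in A_M$ for some $M\in\N$, and $W_v=\cl(v)$ by Lemma~\ref{lemma_all_woken}. Lemma~\ref{lemma_return}\,(ii) and Lemma~\ref{lemma_sum} give $\sum_{x\in A_M}h(x,v)=\infty$. By the second Borel--Cantelli lemma, applied given $(c,\eta)$, there are infinitely many $x\in A_M\cap\cl(v)$ whose first frog visits $v$. They all belong to $W_v$.
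\end{proof}

\subsection*{Recurrence under moment conditions}

To prove Theorem~\ref{thm_recurrence} we show that explosion produces a stationary flow with finite mean energy and positive mean divergence. An amount of order $L^d$ must then leave a box of side $L$ through order $L^{d-1}$ edges. At finite energy this requires very large conductances.

\begin{lemma}\label{lemma_flow}
If $c$ is not conservative, there are $M\in\N$ and a random flow $j$ such that $(c,j)$ is stationary,
\begin{equation*}
 0\leq\dv j\leq M,\qquad\E[\dv j(0)]>0\qquad\text{and}\qquad\E[\en_j(0)]<\infty.
\end{equation*}
\end{lemma}

\begin{proof}
For $M\in\N$ put $S_M=\{x\colon q(x)\leq M\}$, $f=h(\cdot,S_M)$ and $j=c\nabla f$. By the Markov property
\begin{equation*}
 \dv j(x)=\1_{S_M}(x)\,q(x)\,P_x(X_n\notin S_M\text{ for all }n\geq1)\in[0,M].
\end{equation*}
Suppose that this vanished almost surely for every $M$. Then a walk started in $S_M$ would visit $S_M$ infinitely often. Every site lies in some $S_M$, so \eqref{eq_conservative} would hold. We can therefore fix $M$ with $\E[\dv j(0)]>0$.

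For finite $\Lambda$ let $f_\Lambda(x)$ be the probability that the walk from $x$ visits $S_M\cap\Lambda$ before it visits $\Z^d\setminus\Lambda$, and let $j_\Lambda=c\nabla f_\Lambda$. The function $f_\Lambda$ vanishes outside $\Lambda$. The divergence of $j_\Lambda$ is $0$ on $\Lambda\setminus S_M$ and at most $M$ on $\Lambda\cap S_M$. By \eqref{eq_parts},
\begin{equation*}
 \sum_x\en_{j_\Lambda}(x)=2\sum_x f_\Lambda(x)\dv j_\Lambda(x)\leq2M|\Lambda|.
\end{equation*}
Take $\Lambda=\Lambda_{2L}$. Then some deterministic $x_L\in\Lambda_L$ satisfies $\E[\en_{j_\Lambda}(x_L)]\leq2^{d+1}M$. By stationarity $\E[\en_{j_{\Lambda'}}(0)]\leq 2^{d+1}M$ for the shifted box $\Lambda'=\Lambda_{2L}-x_L$. This box contains $\Lambda_L$, so $f_{\Lambda'}\to f$ pointwise as $L\to\infty$. Fatou's lemma gives $\E[\en_j(0)]\leq2^{d+1}M$.
\end{proof}

\begin{lemma}\label{lemma_integral}
If $c$ is not conservative, then $\int_1^\infty m(t)^{-\gamma}t^{-2}\,dt<\infty$.
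\end{lemma}

\begin{proof}
Take $M$ and $j$ from Lemma~\ref{lemma_flow} and put $J(x)=\sum_y|j(x,y)|$. For $L\in\N$ let $Q=\{1,\dots,L\}^d$, and let $\partial Q$ consist of the at most $2dL^{d-1}$ sites of $Q$ with a neighbour outside $Q$. The total divergence in $Q$ equals the net flow out of $Q$, and it is also at most $ML^d$. Hence
\begin{equation*}
 \sum_{x\in Q}\dv j(x)\leq\min\Bigl\{\sum_{x\in\partial Q}J(x),\,ML^d\Bigr\}\leq M\sum_{x\in\partial Q}\min\{J(x),L^d\}.
\end{equation*}
From now on $J$, $q$ and $\en$ stand for $J(0)$, $q(0)$ and $\en_j(0)$. With $\delta=\E[\dv j(0)]/(4dM)>0$, taking expectations gives
\begin{equation}\label{eq_flux}
 \E\bigl[\min\{J,L^d\}\bigr]\geq2\delta L\qquad\text{for all }L\in\N.
\end{equation}

The function $m$ is continuous, non-increasing and tends to $0$. It is positive, since $c$ does not vanish identically. So there are $k_0\in\N$ and numbers $1<t_{k_0}<t_{k_0+1}<\dots$, tending to infinity, with $m(t_k)=\delta2^{-k(d-1)}$. By the definition of $m$,
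\begin{equation}\label{eq_truncation}
 \P(q>t_k)\leq\delta2^{-k(d-1)}\qquad\text{and}\qquad\E\bigl[q\1_{\{q\leq t_k\}}\bigr]\leq\delta2^{-k(d-1)}t_k.
\end{equation}
Use \eqref{eq_flux} with $L=2^k$. The event $\{q>t_k\}$ contributes at most $\delta2^k$ to the left hand side, and therefore
\begin{equation}\label{eq_one_scale}
 \E\bigl[J\1_{\{q\leq t_k\}}\bigr]\geq\delta2^k.
\end{equation}
For $n\geq k_0$ define
\begin{equation*}
 \Sigma_n=\sum_{k=k_0}^n\frac{2^{k(d+1)}}{t_k}\qquad\text{and}\qquad\Psi_n=\sum_{k=k_0}^n\frac{2^{kd}}{t_k}\1_{\{q\leq t_k\}}.
\end{equation*}
Then $\E[J\Psi_n]\geq\delta\Sigma_n$ by \eqref{eq_one_scale}, while \eqref{eq_truncation} gives
\begin{equation*}
 \E[q\Psi_n^2]\leq2\sum_{k_0\leq k\leq l\leq n}\frac{2^{kd}}{t_k}\frac{2^{ld}}{t_l}\E\bigl[q\1_{\{q\leq t_k\}}\bigr]\leq2\delta\sum_{l=k_0}^n\frac{2^{ld}}{t_l}\sum_{k=k_0}^l2^k\leq4\delta\Sigma_n.
\end{equation*}
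The Cauchy--Schwarz inequality shows that $J^2\leq q\,\en$, and then that
\begin{equation*}
 \delta^2\Sigma_n^2\leq\E[J\Psi_n]^2\leq\E[\en]\,\E[q\Psi_n^2]\leq4\delta\,\E[\en]\,\Sigma_n.
\end{equation*}
So $\Sigma_n\leq4\E[\en]/\delta$ for all $n$. The lemma follows, because the integrand is bounded on $[1,t_{k_0}]$ and
\begin{equation*}
 \int_{t_k}^{t_{k+1}}m(t)^{-\gamma}t^{-2}\,dt\leq\frac{m(t_{k+1})^{-\gamma}}{t_k}=\frac{2^{d+1}}{\delta^{\gamma}}\cdot\frac{2^{k(d+1)}}{t_k}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_recurrence}]
By Theorem~\ref{thm_criterion}\,(i) only conservativity has to be checked. Under condition~(ii) it follows from Lemma~\ref{lemma_integral}. Condition~(i) implies (ii), since $1/\gamma<1$ and hence $m(t)\leq\E[q(0)^{1/\gamma}]\,t^{-1/\gamma}$.

Under condition~(iii) choose $M$ with $(2d)^2\,\P(q(0)>M)<1$. A self-avoiding path with $2n$ sites contains $n$ sites of even parity, and the values of $q$ at these sites are independent. So the probability that $\{x\colon q(x)>M\}$ contains such a path starting at a given site is at most $(2d)^{2n}\P(q(0)>M)^n$, which tends to $0$. All nearest neighbour components of this set are thus finite. In a transient cluster the walk therefore visits $\{x\colon q(x)\leq M\}$ infinitely often, and \eqref{eq_conservative} holds. In a recurrent cluster it holds because the walk keeps returning to its starting point.
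\end{proof}

\subsection*{Transience for non-conservative conductances}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}\,(ii)]
We place frogs only where the walk is likely to explode quickly. By stationarity $P_0(\zeta<\infty)>0$ with positive probability. So there are constants $T,\varepsilon>0$ such that
\begin{equation*}
 \eta(x)=\1_{\{P_x(\zeta\leq T)\geq\varepsilon\}}
\end{equation*}
satisfies $\P(\eta(0)=1)>0$. The pair $(c,\eta)$ is stationary. There is no explosion in a recurrent cluster, so all frogs lie in transient, and hence infinite, clusters. Let $\eta(v)=1$. By the Markov property of $Y$,
\begin{equation*}
 \varepsilon\sum_x\eta(x)g(v,x)\leq\int_0^\infty\sum_xp_t(v,x)P_x(\zeta\leq T)\,dt=\int_0^\infty P_v(t<\zeta\leq t+T)\,dt\leq T.
\end{equation*}
With \eqref{eq_green} this gives $\sum_x\eta(x)h(x,v)<\infty$. By the first Borel--Cantelli lemma only finitely many frogs have a path through $v$. Sites without frogs are never recurrent, so the model is transient.
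\end{proof}

\subsection*{Transience for heavy tails and independent frogs}

For Theorem~\ref{thm_transience} we first construct a stationary flow of divergence $1$ along a dyadic system of lines. We then put the largest conductances on the lines that carry the most flow. The next lemma converts such a flow into a bound on the Green function. It is a stationary analogue of the flow criterion for transience of T.~Lyons \cite{L83}.

\begin{lemma}\label{lemma_green_bound}
Let $c$ be strictly positive, and let $j$ be a random flow such that $(c,j)$ is stationary, $\dv j\equiv1$ and $\E[\en_j(0)]<\infty$. Then almost surely $\sum_xh(x,v)<\infty$ for all $v\in\Z^d$.
\end{lemma}

\begin{proof}
For a finite set $\Lambda$ let $u_\Lambda(x)$ be the mean time that $Y$, started at $x$, needs to leave $\Lambda$. It is finite and vanishes outside $\Lambda$, and $\dv(c\nabla u_\Lambda)=1$ on $\Lambda$. Write $S=\sum_xu_\Lambda(x)$. Applying \eqref{eq_parts} to $c\nabla u_\Lambda$ and to $j$, we find
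\begin{equation*}
 S=\sum_{\{x,y\}}c(x,y)\bigl(u_\Lambda(x)-u_\Lambda(y)\bigr)^2=\sum_{\{x,y\}}\bigl(u_\Lambda(x)-u_\Lambda(y)\bigr)j(x,y),
\end{equation*}
where the sums run over the edges that meet $\Lambda$. By the Cauchy--Schwarz inequality $S^2\leq S\sum_{x\in\Lambda}\en_j(x)$, so $\E[S]\leq|\Lambda|\,\E[\en_j(0)]$.

Take $\Lambda=\Lambda_{2L}$. For $x\in\Lambda_L$ we have $u_\Lambda(x)\geq u_{x+\Lambda_L}(x)$. Stationarity yields $\E[u_{\Lambda_L}(0)]\leq2^d\,\E[\en_j(0)]$. As $L\to\infty$, $u_{\Lambda_L}(0)$ increases to $\sum_xq(x)^{-1}\sum_nP_0(X_n=x)$, which is therefore almost surely finite. So the walk is transient and $\sum_xg(0,x)<\infty$. Stationarity and \eqref{eq_green} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_transience}]
Let $\xi$ be a vector of $d$ independent Haar distributed $2$-adic integers, and put
\begin{equation*}
 \Gamma_k=\{x\in\Z^d\colon x\equiv\xi \bmod 2^k\},\qquad k\in\N_0.
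\end{equation*}
Thus $\Z^d=\Gamma_0\supseteq\Gamma_1\supseteq\dots$, and $\Gamma_k$ is a uniformly chosen translate of $2^k\Z^d$. The \emph{level} $\ell(e)$ of an edge $e$ is the supremum of all $k$ such that the straight line through $e$ meets $\Gamma_k$. We have $\P(\ell(e)\geq k)=2^{-k(d-1)}$. In particular, almost surely all levels are finite and no site belongs to all $\Gamma_k$.

We start with the flow. For $x\in\Gamma_k$ there is a unique $x'\in\Gamma_{k+1}$ with $x-x'\in\{0,2^k\}^d$. Send the amount $2^{kd}$ from $x$ to $x'$ along the path that adjusts the coordinates in order, each by one straight segment. Let $j_k$ be the sum of these flows over $x\in\Gamma_k$. Then
\begin{equation*}
 \dv j_k=2^{kd}\1_{\Gamma_k}-2^{(k+1)d}\1_{\Gamma_{k+1}}.
\end{equation*}
The segments have their endpoints in $\Gamma_k$, so $j_k$ uses only edges of level at least $k$. The $2^d$ paths ending at $x'$ stay in $x'+\{0,\dots,2^k\}^d$, and these cubes are disjoint. Hence $|j_k|\leq2^{(k+1)d}$. The sum $j=\sum_{k\geq0}j_k$ therefore has finitely many non-zero terms on each edge, and
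\begin{equation}\label{eq_flow_bound}
 \dv j\equiv1,\qquad|j(e)|\leq2^{d+1}\,2^{\ell(e)d}.
\end{equation}

To define the conductances, let $U'(e)$ be i.i.d.\ uniform on $(2^{-(d-1)},1)$ and independent of $\xi$. Set
\begin{equation*}
 U(e)=2^{-\ell(e)(d-1)}U'(e),\qquad c(e)=\inf\{t\geq1\colon G(t)\leq U(e)\}.
\end{equation*}
Given $\ell(e)=k$, the variable $U(e)$ is uniform on $(2^{-(k+1)(d-1)},2^{-k(d-1)})$, an interval of length $\P(\ell(e)=k)$. So $U(e)$ is uniform on $(0,1)$. For $t\geq1$ we have $c(e)\leq t$ if and only if $U(e)\geq G(t)$, which shows that $c(e)$ has law $\mu$. The pair $(c,j)$ is a shift-equivariant function of $(\xi,U')$. The shifts act ergodically on $\xi$, because $\Z$ is dense in the $2$-adic integers, and their action on $U'$ is mixing. Hence $(c,j)$ is stationary and ergodic.

Note that $2d/(d-1)=\gamma+1$. By \eqref{eq_flow_bound} we get $j(e)^2\leq4^{d+1}U(e)^{-\gamma-1}$. Moreover $1/c(e)=\int_1^\infty\1_{\{U(e)\geq G(t)\}}t^{-2}\,dt$. Consequently
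\begin{equation*}
 \E\Bigl[\frac{j(e)^2}{c(e)}\Bigr]\leq4^{d+1}\int_1^\infty t^{-2}\int_{G(t)}^1u^{-\gamma-1}\,du\,dt\leq\frac{4^{d+1}}{\gamma}\int_1^\infty G(t)^{-\gamma}t^{-2}\,dt<\infty.
\end{equation*}
So Lemma~\ref{lemma_green_bound} applies. Given $c$, the expected number of frogs whose path visits $v$ is $\E[\eta(0)]\sum_xh(x,v)$, and this is almost surely finite. Thus no site is recurrent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sharp}]
If the integral in \eqref{eq_tail_test} is finite, Theorem~\ref{thm_transience} provides a transient example. Suppose that it is infinite, and let $-\alpha\leq0$ be the index of regular variation of $G$. If $\alpha\geq1$, then $\mu$ has a finite moment of order $\frac{d-1}{d+1}$ and Theorem~\ref{thm_recurrence}\,(i) applies. If $\alpha<1$, Karamata's theorem \cite[Proposition~1.5.8]{BGT87} states that $\int_0^tG(u)\,du\sim tG(t)/(1-\alpha)$. Since $q(0)$ is a sum of $2d$ conductances,
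\begin{equation*}
 m(t)\leq\frac{2d}{t}\int_0^tG(u)\,du=O(G(t)),
\end{equation*}
and Theorem~\ref{thm_recurrence}\,(ii) applies.
\end{proof}

\section{Open Problems}\label{sec_open}

For irregular tails $m(t)$ can be much larger than $G(t)$, and the tests in Theorems~\ref{thm_recurrence} and~\ref{thm_transience} need not be complementary.

\begin{question}
Which laws $\mu$, without any regularity assumption, guarantee recurrence for all stationary conductances with marginal law $\mu$?
\end{question}

Reversibility is essential to our comparison, since in \eqref{eq_two_sets} the backward part of a trajectory has to be controlled by a frog moving forward. Doubly stochastic environments are a natural next case. The walk still has a stationary environment process there, but a mean drift can cause transience \cite{DGHPW18}.

\begin{question}
Consider a stationary ergodic, uniformly elliptic, doubly stochastic nearest neighbour environment on $\Z^d$ whose local drift has mean zero. Is the model with one frog per site recurrent?
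\end{question}

\end{document}
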